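\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\UU}{{\mathrm{U}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZT}{{}^Z TM}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Fold-Forms by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cannas da Silva that a
stably almost complex manifold of even dimension, for instance any
orientable 4-manifold, carries a folded symplectic form consistent
with the given structure in every degree 2 cohomology class.
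No h-principle is invoked.
An explicit oscillation produces a closed 2-form of maximal rank on
the level sets of a Morse function, and a second oscillation,
across those level sets, makes it folded symplectic.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:introduction}

A flexible differential problem is usually solved by finding a formal
solution, in which derivatives are treated as independent unknowns,
and then quoting an h-principle to turn it into a genuine one.
Sometimes the h-principle can be replaced by a formula.
We show that this is the case for the existence of
{\em folded symplectic forms}.
These are the closed 2-forms on a $2n$-dimensional manifold $M$ which
are symplectic off a hypersurface, and which along it are modelled on
\[
   x_1\, dx_1 \wedge dx_2 + dx_3 \wedge dx_4 + \ldots
   + dx_{2n-1} \wedge dx_{2n} \ .
\]

On an orientable manifold, such a form determines a stable almost
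complex structure~\cite{cgw}.
Cannas da Silva~\cite{cannas} proved the converse.
Her argument combines Gromov's h-principle for symplectic forms on
open manifolds~\cite{gromov:stable} with Eliashberg's h-principle for
maps which fold relative to a
foliation~\cite{eliashberg:folding,eliashberg:surgery}.
She also records Eliashberg's observation that Gromov's singular
h-principle~\cite{gromov:book} could be used instead.
Baykur~\cite{baykur} later constructed folded symplectic forms on
closed oriented 4-manifolds by means of achiral Lefschetz fibrations
and contact topology.
Breen~\cite{breen} constructed exact ones, with Weinstein halves, on
closed stably almost complex manifolds of any even dimension, from the
theorem of Honda and Huang on convex hypersurfaces~\cite{honda-huang}.

The proof below uses none of these results. It has three steps:
\begin{enumerate}
\item
encode the stable almost complex structure by a Morse function $f$ and
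a 2-form which is nondegenerate at the critical points of $f$ and has
maximal rank on the level sets elsewhere;
\item
make this form closed, keeping both properties;
\item
add a term $d(g(f)\lambda)$, where $\lambda$ is a suitable 1-form and
the graph of $g$ is a steep zigzag with rounded corners.
\end{enumerate}

The first step is basic obstruction theory.
The other two are calculus, and both rest on the identity
\begin{equation}
\label{eq:key}
   \delta \wedge (\eta + \beta \wedge \delta)^{n-1}
   = \delta \wedge \eta^{n-1} \ ,
\end{equation}
valid for 1-forms $\beta, \delta$ and a 2-form $\eta$.
It says that a term $\beta \wedge \delta$ can be added to $\eta$,
however large it may be, without harming the nonvanishing of
$\delta \wedge \eta^{n-1}$.
In the third step the form becomes symplectic wherever $g$ is steep,
with orientation given by the sign of $g'$, and it folds at the
corners of the zigzag.
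We thus recover the main theorem of~\cite{cannas}:

\begin{theorem}
\label{theorA}
Let $J$ be a stable almost complex structure on a $2n$-dimensional
manifold $M$.
Every class in $H^2(M;\RR)$ is represented by a folded symplectic form
consistent with $J$.
\end{theorem}

Consistency is recalled in \S~\ref{sec:folded}.
The manifold need not be compact.
In dimension four the hypothesis can always be met:

\begin{theorem}
\label{theorB}
An orientable 4-manifold has stable almost complex structures.
For each of them, every degree 2 real cohomology class is represented
by a folded symplectic form consistent with it.
\end{theorem}

Each step has antecedents.
The use of a 2-form of maximal rank on $TM \oplus \RR$ as formal datum
comes from~\cite{cannas}, and our choice of signs at critical points
plays the part of the correction of the Euler number by spherical
folds in~\cite[\S 4]{cannas} and~\cite{eliashberg:folding}.
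The second step is a leafwise version of McDuff's theorem on closed
2-forms of maximal rank~\cite{mcduff} (see also~\cite{mayther}).
Its proof is an instance of convex integration~\cite{gromov:book},
with a corrugation in closed form in the spirit of
Theilli\`ere~\cite{theilliere}.
The third step combines Thurston's trick of adding a large transverse
term~\cite{thurston}, which Baykur used for folded forms on
fibrations~\cite[\S 3]{baykur}, with the pleating idea of Po\'enaru
from the theory of folded maps (see~\cite[\S 2.1.3]{gromov:book}).
Bertelson and Meigniez~\cite{bertelson-meigniez} build conformal
symplectic structures by working first along, and then across, the
levels of a Morse function.
The contribution of this paper is the reduction of
Theorem~\ref{theorA} to a problem on level sets, together with the
two formulas which solve it.

The paper is arranged as follows:
\S~\ref{sec:folded} gives a criterion for a form to be folded and
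identifies its complex vector bundle;
\S~\ref{sec:morse} chooses the Morse function;
\S~\ref{sec:first} makes the form closed;
\S~\ref{sec:second} makes it folded;
\S~\ref{sec:proof} deduces Theorems~\ref{theorA} and~\ref{theorB}.


\section{Folded Forms and Their Bundles}
\label{sec:folded}

From now on $M$ is a connected oriented manifold of dimension
$2n \geq 2$, without boundary, equipped with a riemannian metric and
a positive volume form $\nu$.

\begin{definition}
Let $\omega$ be a closed 2-form and write $\omega^n = h \nu$.
We call $\omega$ {\em folded symplectic} if $dh \neq 0$ along
$Z = h^{-1}(0)$ and the pullback of $\omega$ to $Z$ has rank $2n-2$
everywhere. Equivalently, $dh \wedge \omega^{n-1} \neq 0$ along $Z$.
\end{definition}

We recall the complex vector bundle attached to such a
form~\cite{cgw}, \cite[\S 2]{cannas}.
Along $Z$, the kernel of $\omega$ is a plane field transverse to $Z$.
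Choose a vector field $v$ near $Z$ which, along $Z$, lies in this
kernel and satisfies $dh(v) > 0$.
The {\em $Z$-tangent bundle} $\ZT$ equals $TM$ off $Z$, and near $Z$
it has local frames
\[
   v/h, \ w_2, \ \ldots , \ w_{2n} \ ,
\]
where $v, w_2, \ldots, w_{2n}$ is a local frame of $TM$.
Rescaling the direction of $v$ by $|h|$ on each side of $Z$ identifies
it with the bundle obtained by cutting $TM$ along $Z$ and regluing by
$\Id \oplus (-1)$ on $TZ \oplus \RR v$.
Since $\imath_v \omega$ vanishes along $Z$ and $\omega^n = h\nu$, the
form $\omega$ extends to a smooth nondegenerate form on $\ZT$.
The canonical complex structure $J_0$ on $\ZT$ is one compatible with
this form.
The choices of $v$ form a convex set, so $(\ZT, J_0)$ is well defined
up to isomorphism.

A {\em stable almost complex structure} $J$ is a complex structure on
some $TM \oplus \RR^{2k}$, taken up to stable isomorphism of complex
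vector bundles.
As in~\cite{cannas}, the form $\omega$ is {\em consistent} with $J$
if $(\ZT, J_0)$ is stably isomorphic to $(TM \oplus \RR^{2k}, J)$.

We keep track of this bundle by means of pairs $(\eta, \lambda)$,
where $\eta$ is a 2-form and $\lambda$ is a 1-form on $M$.
A pair is the same as a fiberwise 2-form
$\Omega = \eta + \lambda \wedge ds$ on the bundle
$W = TM \oplus \RR \partial_s$.
Define a function $h$, a vector field $X$ and a section $K$ of $W$ by
\[
   \eta^n = h \nu \ , \qquad
   n \, \lambda \wedge \eta^{n-1} = \imath_X \nu \ , \qquad
   K = X + h \partial_s \ .
\]
Then $\Omega^n = \imath_K (ds \wedge \nu)$.
Call the pair {\em nondegenerate} if $K$ has no zeros.
In that case $\Omega$ has rank $2n$ and $K$ spans its kernel, so
\[
   E(\eta, \lambda) = W / \RR K
\]
is a symplectic vector bundle, which we regard as a complex one.
Its isomorphism class does not change under homotopies of
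nondegenerate pairs.

\begin{lemma}
\label{lem:criterion}
Let $\omega$ be a closed 2-form with $\omega^n = h\nu$, and let
$\lambda$ be a 1-form such that
\[
   dh \wedge \lambda \wedge \omega^{n-1} \neq 0
   \quad \mbox{ along } Z = h^{-1}(0) \ .
\]
Then $\omega$ is folded symplectic, the pair $(\omega, \lambda)$ is
nondegenerate, and $(\ZT, J_0) \simeq E(\omega, \lambda)$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\omega$ is folded symplectic.
It also says that $dh(X) \neq 0$ along $Z$, so $K$ has no zeros.
From $\imath_K \Omega = 0$ we get $\imath_X \omega = h \lambda$.
Hence we may take $v = \pm X$ in the construction of $\ZT$.

Off $Z$, the projection $TM \to W / \RR K$ is a symplectic
isomorphism, and it sends $X/h$ to $-[\partial_s]$.
If $X, w_2, \ldots, w_{2n}$ is a local frame of $TM$ near a point of
$Z$, then $[\partial_s], [w_2], \ldots, [w_{2n}]$ is a local frame of
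$W/\RR K$.
So the projection extends across $Z$ to a symplectic isomorphism
$\ZT \to E(\omega, \lambda)$.
\end{proof}


\section{Choice of a Morse Function}
\label{sec:morse}

Our Morse functions $f : M \to [0,\infty)$ are proper and take
distinct values at distinct critical points.
We write $C$ for the set of critical points.

\begin{definition}
A 2-form $\eta$ is {\em adapted} to $f$ if
\[
   \eta^n \neq 0 \ \mbox{ on } C
   \qquad \mbox{ and } \qquad
   df \wedge \eta^{n-1} \neq 0 \ \mbox{ on } M \setminus C \ .
\]
A {\em companion} of $\eta$ is a 1-form $\lambda$ with
$df \wedge \lambda \wedge \eta^{n-1} > 0$ on $M \setminus C$.
\end{definition}

At a point where $\eta$ is nondegenerate, the map
$\xi \mapsto \xi \wedge \eta^{n-1}$ is injective on covectors,
so the condition for being adapted holds there automatically.

An adapted form $\eta$ has a preferred companion $\lambda_\eta$,
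defined by
\[
   df \wedge \xi \wedge \eta^{n-1}
   = \langle \xi , \lambda_\eta \rangle \, \nu
   \qquad \mbox{ for all covectors } \xi \ .
\]
The companions of $\eta$ form a convex set, and each of them makes a
nondegenerate pair with $\eta$.
We may therefore write $E(\eta)$ for the isomorphism class of
$E(\eta, \lambda)$, where $\lambda$ is any companion.
Since $\lambda_\eta$ depends continuously on $\eta$, this class does
not change under homotopies of adapted forms.

\begin{lemma}
\label{lem:formal}
Let $J$ be a stable almost complex structure inducing the orientation
of $M$.
There are a Morse function $f$ and a 2-form $\eta$ adapted to $f$
such that $E(\eta)$ is stably isomorphic to $J$.
\end{lemma}

\begin{proof}
For $m > n$, the inclusion of $\SO(2n+2)/\UU(n+1)$ in
$\SO(2m)/\UU(m)$ is $(2n+1)$-connected
(the stable range~\cite{massey}).
So we may assume that $J$ is an orthogonal complex structure on
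$TM \oplus \RR^2 = W \oplus \RR e$.
The restriction $\Omega_0$ of $\langle J \cdot, \cdot \rangle$ to $W$
has rank $2n$ and kernel $\RR Je$.
The quotient $W / \RR Je$ is isomorphic to the orthogonal complement
of the trivial complex line spanned by $e$.
Thus $\Omega_0$ gives a nondegenerate pair whose bundle is stably
isomorphic to $J$.
Let $K_0$ be the section $K$ of this pair.

Up to homotopy, nowhere zero sections of $W$ are sections of an
oriented $S^{2n}$-bundle over a $2n$-dimensional manifold.
They are therefore classified by their primary difference with
$\partial_s$, which lies in $H^{2n}(M;\ZZ)$~\cite[\S 37]{steenrod}.
If $M$ is not compact, this group is zero.
If $M$ is compact, the difference is an integer, namely the signed
count of the points where the section points along $-\partial_s$.
For a section $\nabla f + h \partial_s$, with $f$ a Morse function and
$h$ a function without zeros on $C$, this count is, with the
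appropriate sign convention,
\[
   \sum_{p \in C, \ h(p) < 0} (-1)^{\ind p} \ .
\]
By inserting cancelling pairs of critical points, we can give $f$ as
many critical points of even index and of odd index as we like.
Hence the sum can be made equal to any integer.
In both cases we can choose $f$ and $h$ so that
$K_1 = \nabla f + h \partial_s$ is homotopic to $K_0$ through nowhere
zero sections.

Lift this homotopy to a path of automorphisms of $W$, from the
identity to an automorphism $\psi$ with $\psi K_0 = K_1$.
Pushing $\Omega_0$ forward along the path gives a homotopy of
nondegenerate pairs.
It ends at a pair $(\eta, \lambda)$ whose section $K$ is a positive
multiple of $K_1$.
So $\eta^n \neq 0$ on $C$, and off $C$ we have
$n \, df \wedge \lambda \wedge \eta^{n-1} = df(X) \, \nu > 0$.
That is, $\eta$ is adapted with companion $\lambda$.
\end{proof}


\section{First Oscillation}
\label{sec:first}

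Fix a Morse function $f$.
We first show that a summand $du \wedge \alpha$ of an adapted form can
be traded for an exact one.

\begin{lemma}
\label{lem:trade}
Let $\eta$ be adapted, let $u$ be a function on $M$, and let $\alpha$
be a 1-form with compact support in an open set
$U \subset M \setminus C$.
There is a 1-form $\gamma$ with compact support in $U$ such that the
segment from $\eta$ to $\eta - du \wedge \alpha + d\gamma$ consists of
adapted forms.
\end{lemma}

\begin{proof}
Let $\chi \geq 0$ be a function with compact support in $U$ and equal
to 1 on $\supp \alpha$.
Put $\mu = R \chi \lambda_\eta$, with the constant $R>0$ so large that
\[
   df \wedge (\mu + b \alpha) \wedge \eta^{n-1} > 0
   \quad \mbox{ on } \supp \alpha \ , \mbox{ for all } |b| \leq 2 \ .
\]
For $\theta \in \RR / 2\pi\ZZ$, consider the 1-form
\[
   \delta_\theta = \sin \theta \, (\mu - 2 \sin \theta \, \alpha) \ .
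\]
At each point of $M$, either $\delta_\theta = 0$ or
$df \wedge \delta_\theta \wedge \eta^{n-1} \neq 0$.
In the second case, \eqref{eq:key} gives
$df \wedge \delta_\theta \wedge
(\eta + \tau \, du \wedge \delta_\theta)^{n-1} \neq 0$ for all $\tau$.
Hence all the forms
\begin{equation}
\label{eq:family}
   \eta + \tau \, du \wedge \delta_\theta \ , \qquad
   0 \leq \tau \leq 1 \ , \quad \theta \in \RR / 2\pi\ZZ \ ,
\end{equation}
are adapted.
By compactness,
$|df \wedge (\eta + \tau \, du \wedge \delta_\theta)^{n-1}|$ has a
positive lower bound on $\supp \chi$, independent of $\tau$ and
$\theta$. Now set
\[
   \gamma = \frac1N \Big( \frac12 \sin (2Nu) \, \alpha
   - \cos (Nu) \, \mu \Big) \ .
\]
Since $\cos 2\theta - 1 = -2 \sin^2 \theta$, we have
\[
   d\gamma - du \wedge \alpha = du \wedge \delta_{Nu} + O(1/N) \ ,
\]
with an error which is uniform and supported in $\supp \chi$.
So at each point the segment in the statement lies within $O(1/N)$ of
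the family~\eqref{eq:family}, and it is constant off $\supp \chi$.
For large $N$ it consists of adapted forms.
\end{proof}

\begin{lemma}
\label{lem:closed}
Every adapted form $\eta$ is homotopic, through adapted forms, to a
closed form in any prescribed class $a \in H^2(M;\RR)$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be a closed form representing $a$.
By adding differentials of 1-forms supported near the points of $C$,
we arrange that $\omega_0 = \eta$ at those points.
Near $C$, all convex combinations of $\eta$ and $\omega_0$ are then
nondegenerate.
Using a cut-off function, we deform $\eta$ through adapted forms so
that $\eta = \omega_0$ on a neighborhood of $C$.

By a partition of unity in coordinate charts, write
\[
   \eta = \omega_0 + \sum_{j \geq 1} du_j \wedge \alpha_j \ ,
\]
where the $u_j$ are functions on $M$, the 1-form $\alpha_j$ has
compact support in an open set $U_j \subset M \setminus C$, and the
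family $\{ U_j \}$ is locally finite in $M$.
Apply Lemma~\ref{lem:trade} for $j = 1, 2, \ldots$ in turn, each time
to the adapted form produced by the previous step, to replace
$du_j \wedge \alpha_j$ by some $d\gamma_j$.
Only finitely many steps affect any compact set.
So the segments concatenate to a homotopy of adapted forms, which ends
at $\omega_0 + d \big( \sum_j \gamma_j \big)$.
\end{proof}


\section{Second Oscillation}
\label{sec:second}

\begin{lemma}
\label{lem:fold}
Let $\omega$ be a closed 2-form adapted to $f$.
There are a 1-form $\lambda$ and a smooth function
$g : \RR \to [-1,1]$ such that
\[
   \omega_g = \omega + d \big( g(f) \lambda \big)
\]
is folded symplectic, with $(\ZT, J_0) \simeq E(\omega)$.
\end{lemma}

\begin{proof}
{\em The form $\lambda$.}
On any compact set, $|df|$ is bounded by a constant multiple of
$|\lambda_\omega|$.
This holds near $C$ because $\omega$ is nondegenerate there, and
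elsewhere because $\lambda_\omega \neq 0$.
Hence, uniformly on compact sets as $r \to 0$,
\[
   df \wedge \lambda_\omega \wedge (\omega + r \, d\lambda_\omega)^{n-1}
   = |\lambda_\omega|^2 \, (1 + O(r)) \, \nu \ .
\]
Since $f$ is proper, there is a smooth function $\kappa > 0$ on $\RR$
with the following property: whenever $|r| \leq \kappa(f(x))$, this
form is positive at $x$ if $x \notin C$, and
$\omega + r \, d\lambda_\omega$ is nondegenerate at $x$ if $x \in C$.
(For compact $M$, a small constant will do.)

Put $\lambda = \kappa(f) \lambda_\omega$, and define functions
$A(x,r)$ and $B(x,r)$ on $M \times [-1,1]$ by
\[
   (\omega + r \, d\lambda)^n = A \nu \ , \qquad
   n \, df \wedge \lambda \wedge (\omega + r \, d\lambda)^{n-1}
   = B \nu \ .
\]
The difference
$d\lambda - \kappa(f) \, d\lambda_\omega
= \kappa'(f) \, df \wedge \lambda_\omega$
vanishes on $C$ and has zero wedge product with $df$.
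Therefore $B > 0$ off $C$.
At a point $p \in C$ we have $B = 0$, while $A$ is nonzero, with a
sign $\sigma_p$ independent of $r$.

For any smooth $g : \RR \to [-1,1]$ we have
$\omega_g = \omega + g(f) \, d\lambda + g'(f) \, df \wedge \lambda$.
Writing $\omega_g^n = h \nu$ and using~\eqref{eq:key}, we find
\begin{equation}
\label{eq:h}
   h = A + g'(f) \, B \ , \qquad
   n \, df \wedge \lambda \wedge \omega_g^{n-1} = B \nu \ ,
\end{equation}
where $A$ and $B$ are evaluated at $(x, g(f(x)))$.
Thus $\omega_g$ is adapted with companion $\lambda$, and so is
$\omega_{\tau g}$ for $0 \leq \tau \leq 1$.
It follows that $E(\omega_g, \lambda) \simeq E(\omega)$.
It remains to choose $g$ so that $(\omega_g, \lambda)$ satisfies the
hypothesis of Lemma~\ref{lem:criterion}.

\smallskip
{\em The zigzag.}
Say that a compact interval $I$, of length $|I| > 0$,
{\em admits the sign} $\sigma = \pm 1$ if
\[
   \sigma A + \frac{2}{|I|} \, B > 0
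   \quad \mbox{ on } f^{-1}(I) \times [-1,1] \ .
\]
Let $I_0$ be a compact interval containing at most one critical value.
Take $\sigma = \sigma_p$ if it contains the critical value $f(p)$, and
let $\sigma$ be either sign if it contains none.
On the compact set $f^{-1}(I_0) \times [-1,1]$ we have $B \geq 0$, and
$\sigma A > 0$ wherever $B = 0$.
So every sufficiently short subinterval of $I_0$ admits the sign
$\sigma$.

Center at the critical values $f(p)$ disjoint intervals admitting the
signs $\sigma_p$.
Cut the rest of $\RR$ into intervals which admit both signs, an
unbounded gap being first cut into unit intervals.
By one more cut where necessary, we adjust the parity of the number of
intervals in each bounded gap.
This gives a locally finite subdivision of $\RR$, at regular values of
$f$, into intervals which admit alternating signs.

Let $g_0$ be the continuous function which runs linearly from
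$-\sigma$ to $\sigma$ on each interval $I$ with sign $\sigma$.
Its slope there is $m = 2\sigma / |I|$, so $A + mB$ is nonzero and has
the sign of $m$ on $f^{-1}(I) \times [-1,1]$.
By~\eqref{eq:h}, the function $h$ has no zeros over the open intervals
on which $g = g_0$ is linear.

\smallskip
{\em The corners.}
Let $t_0$ be a corner of $g_0$, with slopes $m_0$ on its left and
$m_1$ on its right.
Choose a compact interval $T$ of regular values, centered at $t_0$, so
short that $A + m_0 B$ and $A + m_1 B$ are nonzero and of opposite
signs on $f^{-1}(T) \times [-1,1]$.
Take these intervals disjoint for distinct corners.

Fix a smooth even function $\varphi$ of integral 1, positive on
$(-1,1)$ and zero elsewhere, and let
$\Phi(y) = \int_{-1}^y \varphi$.
On $T$, let $g$ be the convolution of $g_0$ with
$\varepsilon^{-1} \varphi(\,\cdot\, / \varepsilon)$.
For small $\varepsilon$, this function is smooth, takes values in
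$[-1,1]$, and equals $g_0$ where $|t - t_0| \geq \varepsilon$.
With $y = (t - t_0)/\varepsilon$, we have
\[
   g'(t) = (1 - \Phi(y)) \, m_0 + \Phi(y) \, m_1 \ , \qquad
   g''(t) = (m_1 - m_0) \, \varphi(y) / \varepsilon \ .
\]
Hence, on $f^{-1}(T)$,
\[
   h = (1 - \Phi) (A + m_0 B) + \Phi \, (A + m_1 B) \ .
\]
The two functions $A + m_i B$ are bounded and bounded away from zero.
So at the zeros of $h$ the value of $\Phi$ lies in a compact
subinterval of $(0,1)$ independent of $\varepsilon$.
Consequently $|g''(f)| \geq c / \varepsilon$ at those zeros, for a
constant $c > 0$.

On the other hand, $g$ and $g'$ stay bounded as $\varepsilon \to 0$,
and hence so does $\omega_g$ on $f^{-1}(T)$.
By~\eqref{eq:h} we get $dh = g''(f) \, B \, df + O(1)$, and therefore
\[
   n \, dh \wedge \lambda \wedge \omega_g^{n-1}
   = \big( g''(f) \, B^2 + O(1) \big) \, \nu \ .
\]
As $B$ has a positive lower bound on $f^{-1}(T) \times [-1,1]$, this
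is nonzero at all zeros of $h$ in $f^{-1}(T)$ once $\varepsilon$ is
small.
Round each corner in this way, with its own $\varepsilon$, and put
$g = g_0$ elsewhere.
Then Lemma~\ref{lem:criterion} applies.
\end{proof}


\section{Conclusion of the Proof}
\label{sec:proof}

Let $J$ be a stable almost complex structure on $M$, and let
$a \in H^2(M;\RR)$.
We treat each connected component separately and orient it by $J$.
(If $M$ has a boundary, attach an open collar first and restrict the
form at the end.)

Lemma~\ref{lem:formal} provides a Morse function $f$ and an adapted
form $\eta$ such that $E(\eta)$ is stably isomorphic to $J$.
Lemma~\ref{lem:closed} provides a closed adapted form $\omega$ in the
class $a$ with $E(\omega) \simeq E(\eta)$.
By Lemma~\ref{lem:fold}, adding an exact form to $\omega$ yields a
folded symplectic form with $(\ZT, J_0) \simeq E(\omega)$.
This form represents $a$ and is consistent with $J$, which proves
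Theorem~\ref{theorA}.

\begin{remark}
A nondegenerate pair determines a complex structure on
$TM \oplus \RR^2 = K^\perp \oplus \RR K \oplus \RR e$, compatible with
$\Omega$ on $K^\perp$ and sending $K$ to $e$.
For the first pair in the proof of Lemma~\ref{lem:formal}, the section
$K_0$ is a positive multiple of $-Je$, so we recover $J$ up to
homotopy.
All later changes are homotopies of nondegenerate pairs.
Thus the homotopy class of $J$ is preserved, as well as its
isomorphism class.
\end{remark}

\begin{remark}
Our folding hypersurface lies near regular levels of $f$ and may have
many components, even when $M$ is open and Gromov's theorem gives a
form with no fold.
Theorem~\ref{theorA} asserts nothing about this hypersurface; the
methods of~\cite{cannas,baykur,breen} give more control over it.
\end{remark}

Finally, let $M$ be an orientable 4-manifold.
The space $\SO(6)/\UU(3) \simeq \CC\PP^3$ has $\pi_1 = \pi_3 = 0$ and
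$\pi_2 = \ZZ$.
So the only obstruction to a complex structure on $TM \oplus \RR^2$ is
the integral Stiefel-Whitney class $W_3(M)$~\cite{massey}.
This class vanishes, by Hirzebruch and Hopf~\cite{hirzebruch-hopf} for
compact $M$ and by~\cite[\S 5.7]{gompf-stipsicz} in general.
Theorem~\ref{theorB} now follows from Theorem~\ref{theorA}.


\end{document}
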